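# Solitary Surface Plasmons of Large Amplitude in Nonlinear Maxwell Equations with Material Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinear Maxwell equations in a plasmonic waveguide have exact solitary waves. These real solutions travel without damping or change of shape and are exponentially localized both across the waveguide and along it. The waveguide is a metal–dielectric–metal slot or a coaxial cable. In the cable the energy in $\mathbb R^3$ is finite. The metal obeys the lossless Drude law with infinite memory, the dielectric has an instantaneous nonlinear response, and no harmonics are neglected. For saturating defocusing dielectrics we determine exactly which speeds below the light speed of the dielectric are attained by unipolar waves. For the defocusing Kerr law in a narrow waveguide we obtain a wave of every amplitude at which the law is hyperbolic. For polynomial laws with a nonzero normal quadratic coefficient we obtain small waves of Korteweg–de Vries type, whatever the sign of the cubic term. The proofs use a reduction to a scalar elliptic problem with a maximum principle.

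**Mathematics Subject Classification:** 35Q61, 35C08, 35J62, 78A60

**Keywords:** nonlinear Maxwell equations, solitary wave, surface plasmon, Drude model, Kerr nonlinearity, fixed point index

## 1 Introduction

Optical solitons are usually obtained from amplitude equations. Whether the Maxwell equations themselves carry a pulse of permanent form is a harder question. The nonlinearity produces a continuum of frequencies, and any of them that resonates with a linear wave can remove energy from the pulse. We show that two standard plasmonic waveguides have an interval of speeds without such resonances, and we construct solitary waves of small and large amplitude with these speeds.

With the vacuum constants set to one, the equations are
$$\partial_t\mathcal D=\nabla\times\mathcal H,\qquad \partial_t\mathcal H=-\nabla\times\mathcal E,\qquad \nabla\cdot\mathcal D=\nabla\cdot\mathcal H=0. \tag{1.1}$$
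In the metal we impose the lossless Drude law with plasma frequency $\omega_p>0$,
$$\mathcal D(t)=\mathcal E(t)+\omega_p^2\int_{-\infty}^t(t-s)\,\mathcal E(s)\,ds, \tag{1.2}$$
and we write $\mathcal J=\partial_t(\mathcal D-\mathcal E)$ for the electron current. In the dielectric, $\mathcal D$ is a nonlinear function of the present value of $\mathcal E$, so the system is quasilinear. The waves propagate in the $y$-direction in one of two geometries.

* **Slot.** The dielectric fills $|x|<a$ and the metal fills $|x|>a$. The fields are independent of the third coordinate.
* **Cable.** Here $x$ is the distance from the $y$-axis. A perfectly conducting wire fills $x<x_0$, the dielectric fills $x_0<x<a$, and the metal fills $x>a$.

Our starting point is the work of Dohnal, Hanisch and He [4], who constructed nonlinear surface plasmons with all harmonics as convergent series with complex frequencies. Their solutions are small, periodic in $y$, and exponentially damped in time. The construction needs a finite memory, a non-resonance condition and decay of a resolvent, and its truncation of the memory is unsuitable for Drude metals. Earlier results on guided and surface waves [5, 7, 17, 22] neglect the higher harmonics or remove them by a time average.

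Undamped polychromatic guided waves were found by Ohrem and Reichel [19, 20] and by Ohrem [18]. They are transverse electric and periodic in the direction of propagation, so their total energy is infinite. For localization in this direction, there are envelope approximations on long finite time intervals [8] and, for scalar model equations, pulses with small tails [6, 13]. In homogeneous media, traveling plane waves solve ordinary differential equations [21], and unipolar pulses are familiar from reduced models [15]. To our knowledge, no exact wave localized both across and along a waveguide was known for (1.1).

Two observations lead to our results. First, the phase speed of the fundamental plasmon has a maximum $c_0$, attained in the long wave limit and strictly below the light speed $c_d$ of the dielectric. This linear fact is classical [9, 23]. For fields with the symmetry of this plasmon, no linear wave has a phase speed in $(c_0,c_d)$. Second, although the Drude permittivity changes sign, a suitable potential satisfies a uniformly elliptic equation with a positive feedback term on the interface.

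The problem then resembles that of solitary water waves, and we borrow from that theory. The large amplitude construction uses truncation and positive operators, in the tradition of Amick and Toland [2] and Benjamin, Bona and Bose [3]. The small amplitude construction uses the long wave scaling of Friedrichs and Hyers [10], in the form given by Friesecke and Pego [11].

Section 2 contains the reduction and the main results. Section 3 collects estimates for the elliptic problem. Theorems 1 and 2 are proved in Sections 4 and 5, and Section 6 discusses what remains open.

## 2 Problem Setting and Main Results

### 2.1 Transverse Magnetic Reduction

Let $\mathbf e_1=\nabla x$, $\mathbf e_2=\nabla y$ and $\mathbf e_3=\mathbf e_1\times\mathbf e_2$. We consider fields $\mathcal E=E_1\mathbf e_1+E_2\mathbf e_2$ and $\mathcal H=H\mathbf e_3$ whose coefficients depend only on $(x,y,t)$. The dielectric is assumed to respond with $\mathcal D=D_1\mathbf e_1+D_2\mathbf e_2$, where $D=d(E)$ and the smooth map $d$ satisfies
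$$d(0)=0,\qquad d'(0)=\operatorname{diag}(\epsilon_d,\epsilon_\parallel),\qquad d(E_1,-E_2)=(d_1(E),-d_2(E)), \tag{2.1}$$
with $\epsilon_d\ge1$ and $\epsilon_\parallel>0$. We put $c_d=\epsilon_d^{-1/2}$.

In the slot we always take $E_1,H$ even and $E_2$ odd in $x$, which is compatible with (2.1). Set $\rho(x)=1$ and $x_0=0$ for the slot, and $\rho(x)=x$ for the cable. In both cases the evolution equations become
$$\partial_tD_1=\partial_yH,\qquad \partial_tD_2=-\rho^{-1}\partial_x(\rho H),\qquad \partial_tH=\partial_yE_1-\partial_xE_2\qquad (x>x_0), \tag{2.2}$$
with $E_2=0$ at $x=x_0$. They are understood in the sense of distributions, which includes the continuity of $E_2$ and $H$ at $x=a$. The divergence conditions follow for fields that vanish as $t\to-\infty$.

We write $\xi=y-ct$, $I=(x_0,a)$, $\Omega_d=I\times\mathbb R$, $\Omega_m=(a,\infty)\times\mathbb R$ and $\Omega=(x_0,\infty)\times\mathbb R$.

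**Definition 2.1.** A *solitary plasmon* of speed $c\in(0,c_d)$ is a nonzero solution of (2.2) and the material laws which depends only on $(x,\xi)$, is continuous up to the boundary in each of $\Omega_d$ and $\Omega_m$, and satisfies
$$|\mathcal E|+|\mathcal H|+|\mathcal J|\le Ce^{-\delta(x+|\xi|)}$$
for some $C,\delta>0$. It is *unipolar* if the longitudinal current $J_2$ does not change sign. Its *peak field* is $E_{\max}=\max_{\overline\Omega_d}|E|$.

### 2.2 Reformulation as a Scalar Elliptic Problem

Put $\sigma=1-c^2$ and $\lambda=\omega_p^2/(c^2\sigma)$. For $s>0$ let $Z_s$ be the decaying solution of $(\rho Z_s')'=s\rho Z_s$ on $(a,\infty)$ with $Z_s(a)=1$, and set
$$\ell(s)=\int_a^\infty\rho Z_s\,dx=-\frac{\rho(a)Z_s'(a)}{s},\qquad Z=Z_{\omega_p^2},\qquad \ell_0=\ell(\omega_p^2).$$
In the slot $\ell(s)=s^{-1/2}$. In the cable $\ell(s)=a\mathrm K_1(a\sqrt s)/(\sqrt s\,\mathrm K_0(a\sqrt s))$, with the usual notation for Bessel functions. In both cases $Z\le e^{-\omega_p(x-a)}$ and
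$$\ell(s)=\int_0^\infty\frac{d\nu(\tau)}{s+\tau},\qquad d\nu=\frac{d\tau}{\pi\sqrt\tau}\quad\text{or}\quad d\nu=\frac{2\,d\tau}{\pi^2\tau\,(\mathrm J_0^2+\mathrm Y_0^2)(a\sqrt\tau)},$$
respectively. The second formula is the Grosswald–Ismail representation [14].

Let $g$ be the function with Fourier transform $\hat g(k)=\lambda\ell(\sigma k^2+\omega_p^2)$, that is,
$$g(\xi)=\frac{\lambda}{2\sqrt\sigma}\int_0^\infty\frac{\exp\big(-|\xi|\sqrt{(\omega_p^2+\tau)/\sigma}\big)}{\sqrt{\omega_p^2+\tau}}\,d\nu(\tau).$$
This function is positive, even and strictly decreasing on $(0,\infty)$. It satisfies $\|g\|_1=\lambda\ell_0$ and $e^{\delta|\xi|}g\in L^1$ for $\delta<\omega_p$. Since $\hat g(k)=O(|k|^{-1})$, it belongs to $L^r$ for every $1\le r<\infty$. It depends on $c$ only through a factor and a dilation.

Let $X$ be the space of $v\in H^1(\Omega,\rho\,dx\,d\xi)$ with $v(x_0,\cdot)=0$, and write $v^a=v(a,\cdot)$. Define
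$$\mathfrak m(\varphi,v)=\frac1\sigma\int_{\Omega_m}\rho\,\big(\varphi_xv_x+\sigma\varphi_\xi v_\xi+\omega_p^2\varphi v\big).$$
Under our hypotheses the map $E\mapsto z=(E_1-c^2d_1(E),E_2)$ will be a diffeomorphism on the relevant set of field values. We define $F_c$ by $F_c(z)=d(E)$. The scalar problem is
$$\int_{\Omega_d}\rho\,F_c(\nabla\varphi)\cdot\nabla v+\mathfrak m(\varphi,v)=\int_{\mathbb R}(g*\varphi^a)\,v^a\qquad\text{for all }v\in X. \tag{2.3}$$

**Lemma 2.2.** *Solitary plasmons of speed $c$ correspond to the nonzero solutions $\varphi\in X$ of (2.3) which are $C^1$ on $\overline\Omega_d$ and on $\overline\Omega_m$ and satisfy $|\varphi|+|\nabla\varphi|\le Ce^{-\delta(x+|\xi|)}$. The correspondence is*
$$\nabla\varphi=(E_1-c^2D_1,\,E_2),\qquad H=-cD_1,\qquad J_2=-\omega_p^2\varphi/c\ \text{ in }\Omega_m.$$

*Proof.* For a solitary plasmon, (2.2) is equivalent to
$$H=-cD_1,\qquad \rho^{-1}\partial_x(\rho D_1)+\partial_\xi D_2=0,\qquad \partial_xE_2=\partial_\xi(E_1-c^2D_1). \tag{2.4}$$
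Hence $\varphi=-\int_\xi^\infty E_2$ has the stated gradient, vanishes at $x=x_0$, and decays exponentially. In the dielectric we get $\operatorname{div}(\rho F_c(\nabla\varphi))=0$.

In the metal put $\psi=c^2\omega_p^{-2}(D_1-E_1)$. The Drude law gives $E_1=\psi_{\xi\xi}$ and $\partial_\xi(D_2-E_2)=\omega_p^2c^{-2}\varphi$. The second equation in (2.4) therefore reads
$$(\partial_\xi^2+\omega_p^2c^{-2})\big(\varphi+\rho^{-1}(\rho\psi)_x\big)=0.$$
By the decay in $\xi$, the second factor vanishes. Together with $\varphi_x=E_1-c^2D_1$ this yields
$$\rho\psi=\int_x^\infty\rho\varphi\,dx',\qquad \varphi_x=\sigma\psi_{\xi\xi}-\omega_p^2\psi,\qquad D_1=\sigma^{-1}\varphi_x+\lambda\psi. \tag{2.5}$$
Eliminating $\psi$ gives
$$\rho^{-1}(\rho\varphi_x)_x+\sigma\varphi_{\xi\xi}=\omega_p^2\varphi\quad\text{in }\Omega_m. \tag{2.6}$$
Thus $\hat\varphi(x,k)=\widehat{\varphi^a}(k)Z_{\sigma k^2+\omega_p^2}(x)$ and $\lambda\rho(a)\psi(a,\cdot)=g*\varphi^a$. The continuity of $D_1$ at $x=a$ is now exactly the transmission condition contained in (2.3).

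Conversely, let $\varphi$ be given. In $\Omega_d$ define $E$ and $D$ from $z=\nabla\varphi$. In $\Omega_m$ define $\psi$ by the first formula in (2.5). Integrating (2.6) over $(x,\infty)$ gives the second. Put $E=(\psi_{\xi\xi},\varphi_\xi)$, define $D$ by (1.2), and let $H=-cD_1$. The computations above show that (2.4) holds in $\Omega$. The required continuity and decay follow from $E_1=\sigma^{-1}(\varphi_x+\omega_p^2\psi)$ and $(J_1,J_2)=-\omega_p^2c^{-1}(\psi_\xi,\varphi)$. ∎

### 2.3 The Linear Problem and the Speed Gap

Set
$$R=\int_I\frac{dx}{\rho},\qquad \theta=\frac{R\omega_p^2\ell_0}{1+R\omega_p^2\ell_0}\in(0,1),\qquad c_0=\sqrt\theta\,c_d.$$
In the slot $\theta=a\omega_p/(1+a\omega_p)$, and $c_0$ is the Swihart velocity [23]. For $0<\beta<c^{-2}$ put
$$b_0=\frac{\omega_p^2\ell_0}{c^2},\qquad \Gamma_c(\beta)=\frac{\beta}{(1-c^2\beta)R}-b_0.$$
The number $\Gamma_c(\beta)$ has the sign of $c^2\beta-\theta$. For a bounded matrix field $A$ on $\Omega_d$ define
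$$\mathfrak a_A(\varphi,v)=\int_{\Omega_d}\rho\,A\nabla\varphi\cdot\nabla v+\mathfrak m(\varphi,v),\qquad \mathfrak q_A(v)=\mathfrak a_A(v,v)-\int_{\mathbb R}(g*v^a)v^a.$$
Fix $\eta\in C_c^\infty((-1,1))$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and let $\eta_N=\eta(\cdot/N)$.

**Lemma 2.3.** *(i) Let $A=\operatorname{diag}(\beta/(1-c^2\beta),\beta')$ with constants $0<\beta<c^{-2}$ and $\beta'>0$. If $c^2\beta\ge\theta$, then $\mathfrak q_A(v)>0$ for $v\ne0$. If $c^2\beta>\theta$, then $\mathfrak q_A$ is coercive on $X$.*

*(ii) Let $\Phi\in C^1(\overline I)$ vanish at $x_0$, and extend it by $\Phi(a)Z$ to $x>a$. For every bounded diagonal field $A$,*
$$\mathfrak q_A(\Phi\eta_N)=\int_{\mathbb R}\eta_N^2\Big(\int_I\rho A_{11}\Phi'^2dx-b_0\Phi(a)^2\Big)d\xi+O(N^{-1}). \tag{2.7}$$

*Proof.* For almost every $\xi$,
$$\int_I\rho v_x^2\,dx\ge \frac{(v^a)^2}R,\qquad \int_a^\infty\rho(v_x^2+\omega_p^2v^2)\,dx\ge\omega_p^2\ell_0(v^a)^2,$$
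with equality in the second inequality for multiples of $Z$. Since $\lambda\ell_0-\sigma^{-1}\omega_p^2\ell_0=b_0$, we obtain
$$\mathfrak a_A(v,v)\ge\big(\Gamma_c(\beta)+\lambda\ell_0\big)\|v^a\|_2^2+\min\{\beta',1\}\int_\Omega\rho v_\xi^2.$$
The convolution term is at most $\lambda\ell_0\|v^a\|_2^2$, which proves (i).

In (ii) the terms containing $\eta_N'$ are $O(N^{-1})$, and so is
$$\lambda\ell_0\|\eta_N\|_2^2-\int(g*\eta_N)\eta_N=\frac12\iint g(\xi-\xi')\big(\eta_N(\xi)-\eta_N(\xi')\big)^2.\qquad∎$$

We will often use $\Phi_*(x)=\int_{x_0}^xdx'/\rho$. For $\Phi=\Phi_*$ and $A_{11}=\beta/(1-c^2\beta)$, the bracket in (2.7) equals $R^2\Gamma_c(\beta)$.

The linearization of (2.3) at zero has the matrix
$$A_0=F_c'(0)=\operatorname{diag}\big(\epsilon_d/(1-c^2\epsilon_d),\,\epsilon_\parallel\big).$$
By (i) it is coercive for all $c\in(c_0,c_d)$. This is the absence of resonances described in the introduction.

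### 2.4 Main Results

Our first theorem concerns isotropic defocusing dielectrics, $d(E)=\epsilon(|E|^2)E$ with $\epsilon(0)=\epsilon_d\ge1$. We use one of the following assumptions.

* **(A1)** $\epsilon\in C^\infty([0,E_*^2])$ for some $E_*>0$, and on this interval $\epsilon'(s)<0$ and $\epsilon(s)+2s\epsilon'(s)>0$.
* **(A2)** $\epsilon\in C^\infty([0,\infty))$, $\epsilon'<0$, and $\inf_{s\ge0}\big(\epsilon(s)+2s\epsilon'(s)\big)>0$.

The last inequality in each assumption says that $d'$ is positive definite, so that Maxwell's equations are hyperbolic. Under (A2) the permittivity saturates at $\epsilon_\infty=\lim_{s\to\infty}\epsilon(s)>0$, and we put $c_1=\sqrt{\theta/\epsilon_\infty}$.

**Theorem 1.** *Consider the slot or the cable.*

*(a) Assume (A2) and let $0<c<c_d$. A unipolar solitary plasmon of speed $c$ exists if and only if*
$$c_0<c<c_1.$$
*For $c\ge c_1$ there is no solitary plasmon at all.*

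*(b) Assume (A1) and $\epsilon(E_*^2)>\theta\epsilon_d$. Then there is a unipolar solitary plasmon with peak field exactly $E_*$. Its speed satisfies $c_0<c<\sqrt{\theta/\epsilon(E_*^2)}$.*

*For the waves constructed in (a) and (b), $E_1$, $H$ and $J_2$ are even in $\xi$, $E_2$ is odd in $\xi$, and $|J_2|$ is nonincreasing in $|\xi|$.*

**Remark 1.** For the Kerr law $d(E)=(\epsilon_d-\chi|E|^2)E$ with $\chi>0$, part (b) gives a solitary plasmon for every peak field with
$$0<\chi E_*^2<\epsilon_d\min\{1/3,\,1-\theta\}.$$
If $\theta\le2/3$, which in the slot means $a\omega_p\le2$, this is the whole range in which the Kerr law is hyperbolic. An example for (a) is $\epsilon(s)=1+(\epsilon_d-1)(1+\chi s)^{-1/2}$ with $\epsilon_d>1$.

The second theorem allows the general instantaneous polynomial response compatible with (2.1).

* **(B)** $d(E)=d'(0)E+d^{(2)}(E)+d^{(3)}(E)$ with homogeneous polynomials $d^{(j)}$ of degree $j$, and $d_1(E_1,0)=\epsilon_dE_1+\chi_2E_1^2+\chi_3E_1^3$. Either $\chi_2\ne0$, and we put $n=2$, or $d^{(2)}=0$ and $\chi_3<0$, and we put $n=3$.

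Let $\kappa=2/(n-1)$. With all quantities evaluated at $c=c_0$, define
$$\mu_1=R^2\partial_c\Gamma_c(\epsilon_d),\qquad \mu_2=\epsilon_\parallel\int_I\rho\Phi_*^2+R^2\Big(\ell_0-\frac{\sigma\omega_p^2}{c^2}\ell'(\omega_p^2)\Big),\qquad \mu_3=\frac{\chi_n}{(1-\theta)^{n+1}}\int_I\rho^{-n}.$$
Then $\mu_1,\mu_2>0$. The function
$$U(Y)=U_0\operatorname{sech}^\kappa\big(\kappa^{-1}\sqrt{\mu_1/\mu_2}\,Y\big),\qquad U_0^{n-1}=-\frac{(n+1)\mu_1}{2\mu_3},$$
solves $\mu_1U-\mu_2U''+\mu_3U^n=0$. It is the KdV soliton for $n=2$ and the modified KdV soliton for $n=3$.

**Theorem 2.** *Consider the slot or the cable and assume (B). For all sufficiently small $h>0$ there is a solitary plasmon of speed $c=c_0+h^2$. Uniformly in the dielectric it satisfies*
$$E_1=\frac{h^\kappa\,U(h\xi)}{(1-\theta)\rho(x)}+O(h^{\kappa+1}),\qquad E_2=O(h^{\kappa+1}).$$

**Remark 2.** Theorem 2 also applies to a *focusing* Kerr law $d(E)=(\epsilon+\chi|E|^2)E$, $\chi>0$, in a slot carrying a static bias field $E^0\mathbf e_1\ne0$ maintained by surface charges. The deviation from the static state obeys (2.2) with the law $d(E^0\mathbf e_1+E)-d(E^0\mathbf e_1)$. This law satisfies (B) with $\chi_2=3\chi E^0$.

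**Remark 3.** All these waves are polychromatic. By the exponential decay, the temporal Fourier transform of the field at a fixed point is analytic near the real axis. Unless it vanishes identically, it has only isolated zeros.

## 3 Estimates for the Elliptic Problem

In this section $F:\mathbb R^2\to\mathbb R^2$ is smooth, $F(0)=0$, and $F(p,-q)=(F_1(p,q),-F_2(p,q))$. Its derivative $F'$ is bounded and uniformly positive definite, but need not be symmetric. Constants depend on $F$ only through these bounds, unless stated otherwise, and are locally uniform in $c\in(0,1)$.

We study the problem with a prescribed source $f$ on the interface,
$$\int_{\Omega_d}\rho\,F(\nabla\varphi)\cdot\nabla v+\mathfrak m(\varphi,v)=\int_{\mathbb R}fv^a. \tag{3.1}$$
For $f\in L^2(\mathbb R)$, strong monotonicity gives a unique solution $Sf\in X$. We also admit *tempered* solutions, for which $e^{-\delta|\xi|}\varphi\in X$ for all $\delta>0$. For these, (3.1) is tested with functions that decay exponentially in $\xi$.

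**Lemma 3.1.** *(i) There is $\delta>0$ such that tempered solutions $\varphi_1,\varphi_2$ with sources $f_1,f_2\in L^2+L^\infty$ satisfy, for every $\xi_0$,*
$$\big\|e^{-\delta|\xi-\xi_0|}(\varphi_1-\varphi_2)^+\big\|_X\le C\big\|e^{-\delta|\xi-\xi_0|}(f_1-f_2)^+\big\|_2. \tag{3.2}$$
*In particular, tempered solutions are unique, and $f_1\le f_2$ implies $\varphi_1\le\varphi_2$.*

*(ii) For a constant source $s$ the tempered solution is a function $\Phi_s(x)$. It equals $\Phi_s(a)Z$ for $x>a$ and is determined by*
$$\rho F_1(\Phi_s',0)=s-\sigma^{-1}\omega_p^2\ell_0\Phi_s(a)\quad\text{on }I. \tag{3.3}$$
*On $I$ the derivative $\Phi_s'$ has the sign of $s$, and $|\Phi_s|\le C|s|e^{-\omega_px}$.*

*(iii) If $f\in L^2$ is even and nonincreasing in $|\xi|$, then so is $Sf(x,\cdot)$.*

*Proof.* (i) Subtract the equations and test with $e^{-2\delta|\xi-\xi_0|}(\varphi_1-\varphi_2)^+$. The terms containing a derivative of the weight carry a factor $\delta$. They are absorbed using strong monotonicity and the Poincaré inequality on $I$.

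(ii) We have $F_2(p,0)=0$, and $p\mapsto F_1(p,0)$ is increasing and bi-Lipschitz. If $j$ denotes the constant value of $\rho F_1(\Phi',0)$, then $\Phi(a)$ is an increasing bi-Lipschitz function of $j$ vanishing at $j=0$. So (3.3) determines $j$.

(iii) Evenness of $\varphi=Sf$ follows from uniqueness. For $\xi_0>0$, the reflection $\tilde\varphi(x,\xi)=\varphi(x,2\xi_0-\xi)$ solves (3.1) with a source that is at least $f$ on $\xi>\xi_0$. It coincides with $\varphi$ at $\xi=\xi_0$. Testing with $(\varphi-\tilde\varphi)^+\mathbf 1_{\{\xi>\xi_0\}}$ gives $\varphi\le\tilde\varphi$ on $\xi>\xi_0$. As $\xi_0>0$ is arbitrary, the claim follows. ∎

**Lemma 3.2.** *Let $f\in H^1(\mathbb R)$ with $f'\in L^4$, and let $\varphi=Sf$. Then $w=\varphi_\xi$ belongs to $X$ and solves*
$$\mathfrak a_{F'(\nabla\varphi)}(w,v)=\int_{\mathbb R}f'v^a\qquad(v\in X). \tag{3.4}$$
*For some $\alpha>0$,*
$$\|\varphi\|_{C^{1,\alpha}(\overline\Omega_d)}+\|\varphi\|_{C^{1,\alpha}(\overline\Omega_m)}\le C\big(\|f\|_\infty+\|f'\|_4\big). \tag{3.5}$$

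*Proof.* Difference quotients in $\xi$ give $w\in X$ and (3.4). Put $m=\|f\|_\infty+\|f'\|_4$. By (3.2), the $H^1$ norm of $\varphi$ on each unit square is at most $Cm$.

The right side of (3.4) equals $\int_{\Omega_d}f'v_x$. Thus $w$ solves a uniformly elliptic equation in divergence form with $L^4$ data, and it vanishes at $x=x_0$. In the cable one divides the equation on each square by a value of $\rho$, which makes the constants uniform. The De Giorgi–Nash estimates [12, Theorems 8.24, 8.25, 8.29] give $\|w\|_{C^\alpha(\overline\Omega)}\le Cm$, where we may take $\alpha\le1/2$. Caccioppoli's inequality then yields, for all balls of radius $r\le1$,
$$\int_{B_r\cap\Omega}|\nabla w|^2\le Cm^2r^{2\alpha}.$$

In $\Omega_d$ we have $\partial_x(\rho F_1(\nabla\varphi))=-\rho\,\partial_\xi F_2(\nabla\varphi)$, and $\varphi_x$ is a Lipschitz function of $F_1(\nabla\varphi)$ and $w$. In $\Omega_m$ we have (2.6). So in each layer $\varphi\in H^2$ and
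$$|\nabla^2\varphi|\le C(|\nabla w|+|\nabla\varphi|+|\varphi|).$$
The last two terms have $L^4$ norm at most $Cm$ on unit squares, by the Sobolev embedding. Hence $\nabla^2\varphi$ obeys the same bound on balls as $\nabla w$, and Morrey's theorem [12, Theorem 7.19] gives (3.5). ∎

We use these bounds as follows. If the right side of (3.5) is bounded along a sequence of solutions, then a subsequence converges locally in $C^1$ on each closed layer. By (3.2) the limit is tempered, and it solves the limiting equation.

**Lemma 3.3.** *Let $c_0<c<c_d$ and $F'(0)=A_0$. Let $\varphi$ be a tempered solution of (3.1) with $f=g*\varphi^a$, with finite $C^{1,\alpha}$ norm on each closed layer. If $\nabla\varphi\to0$ uniformly on $\overline I$ as $|\xi|\to\infty$, then $\varphi\in X$ and $|\varphi|+|\nabla\varphi|\le Ce^{-\delta(x+|\xi|)}$, with constants depending on the solution.*

*Proof.* We use Agmon's weighted energy method. Let $\phi=\delta\min\{|\xi|,2N-|\xi|\}$ and $v=e^\phi\varphi\in X$, and test with $e^\phi v$. Commuting the weight with $\mathfrak a_{A_0}$ costs $O(\delta)\|v\|_X^2$. So does commuting it with the convolution, because $\int g\,(e^{\delta|\xi|}-1)=O(\delta)$. Therefore
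$$\mathfrak q_{A_0}(v)\le C\delta\|v\|_X^2+\int_{\Omega_d}\rho\,|F(\nabla\varphi)-A_0\nabla\varphi|\,|\nabla(e^\phi v)|.$$
Outside a bounded set, $|F(\nabla\varphi)-A_0\nabla\varphi|\le\delta|\nabla\varphi|$. The last integral is thus at most $C\delta\|v\|_X^2+C_\delta$, uniformly in $N$. For small $\delta$, Lemma 2.3(i) bounds $\|v\|_X$. Letting $N\to\infty$ gives $e^{\delta|\xi|}\varphi\in X$.

Comparison with $\Phi_{\pm s}$, where $s=\|f\|_\infty$, gives $|\varphi|\le Ce^{-\omega_px}$. The $L^2$ norms of $\varphi$ on unit squares therefore decay exponentially in $x+|\xi|$. Interpolation with the $C^{1,\alpha}$ bound finishes the proof. ∎

The last tool is a version of Picone's inequality.

**Lemma 3.4.** *Let $A$ be a symmetric, bounded, uniformly positive matrix field, and let $\Sigma$ be an open interval. Let $\gamma$ be a symmetric kernel on $\Sigma^2$ with $0\le\gamma(\xi,\xi')\le g(\xi-\xi')$. Suppose that $w\ge0$ is bounded, continuous, locally in $H^1$ and not identically zero on $(x_0,\infty)\times\Sigma$, and that*
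$$\mathfrak a_A(w,\zeta)\ge\iint_{\Sigma^2}\gamma(\xi,\xi')\,w^a(\xi')\zeta^a(\xi)$$
*for all $0\le\zeta\in H^1$ with compact support in that set. Then*
$$\mathfrak a_A(v,v)\ge\iint_{\Sigma^2}\gamma(\xi,\xi')\,v^a(\xi)v^a(\xi')$$
*for all $v\in X$ which vanish for $\xi$ outside a compact subset of $\Sigma$.*

*Proof.* The strong maximum principle [12, Theorem 8.19] gives $w>0$. By density we may take $v\in C_c^\infty((x_0,\infty)\times\Sigma)$. Choose $\zeta=v^2/w$. The inequality $A\nabla w\cdot\nabla(v^2/w)\le A\nabla v\cdot\nabla v$ and its analogue in the metal give $\mathfrak a_A(w,\zeta)\le\mathfrak a_A(v,v)$. For the double integral, symmetrize and use
$$\frac{w^a(\xi')}{w^a(\xi)}v^a(\xi)^2+\frac{w^a(\xi)}{w^a(\xi')}v^a(\xi')^2\ge2v^a(\xi)v^a(\xi').\qquad∎$$

## 4 Proof of Theorem 1

We assume (A2) until Section 4.4, and we let $0<c<c_d$.

The matrix $d'(E)$ is symmetric, with eigenvalues in an interval $[\mu,\epsilon_d]$, $\mu>0$. The map $D\mapsto d^{-1}(D)-c^2(D_1,0)$ therefore has a symmetric derivative with eigenvalues in $[\epsilon_d^{-1}-c^2,\mu^{-1}]$. Its inverse is $F_c$. So Section 3 applies, and $F_c'$ is symmetric. Moreover
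$$F_c(z)=A[\beta]z,\qquad A[\beta]=\operatorname{diag}\Big(\frac{\beta}{1-c^2\beta},\beta\Big),\qquad \beta=\epsilon(|E|^2). \tag{4.1}$$
Since $|E|\ge|z|$, we have $F_c(z)=A[\epsilon_\infty]z+o(|z|)$ as $|z|\to\infty$, locally uniformly in $c$.

The matrix $F_c'(p,0)$ is diagonal. Its first entry is $\tilde\beta/(1-c^2\tilde\beta)$, where $\tilde\beta=\beta+2E_1^2\epsilon'(E_1^2)$. Consequently
$$\partial_pF_{c,1}(p,0)<F_{c,1}(p,0)/p\qquad\text{for }p>0. \tag{4.2}$$
For any function $\varphi$ we use $E$, $\beta$ and $E_{\max}$ for the quantities computed from $z=\nabla\varphi$ in $\Omega_d$.

### 4.1 Necessary Conditions

**Lemma 4.1.** *(i) If $0\ne\varphi\in X$ has a bounded gradient and $\mathfrak q_{A[\beta]}(\varphi)\le0$, then $c^2\epsilon(E_{\max}^2)<\theta$.*

*(ii) If $c\le c_0$, there is no bounded, continuous, tempered solution $\varphi\ge0$, $\varphi\ne0$, of (3.1) with $F=F_c$ and $f=g*\varphi^a$.*

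*Proof.* (i) We have $A[\beta]\ge A[\epsilon(E_{\max}^2)]$, so the claim follows from Lemma 2.3(i).

(ii) Apply Lemma 3.4 with $w=\varphi$, $A=A[\beta]$, $\Sigma=\mathbb R$ and $\gamma=g(\xi-\xi')$. With (2.7) this gives
$$0\le\mathfrak q_{A[\beta]}(\Phi_*\eta_N)=R^2\Gamma_c(\epsilon_d)\|\eta_N\|_2^2-\int_{\Omega_d}\rho^{-1}\big(A[\epsilon_d]-A[\beta]\big)_{11}\eta_N^2+O(N^{-1}).$$
The first term on the right is nonpositive. Since $\varphi$ is positive and vanishes at $x_0$, we have $\beta<\epsilon_d$ on a subset of $\Omega_d$ of positive measure. The integral therefore stays above a positive constant as $N\to\infty$, which is a contradiction. ∎

Every solitary plasmon satisfies $\mathfrak q_{A[\beta]}(\varphi)=0$, so (i) gives $c<c_1$. If it is unipolar, we may assume $\varphi^a\ge0$, because $d$ is odd. Then $\varphi\ge0$ by Lemma 3.1(i), and (ii) gives $c>c_0$. This proves the nonexistence statements in (a).

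### 4.2 A Truncated Problem

Fix $c''$ with $c_0<c''<\min\{c_1,c_d\}$, and let $c\in[c_0,c'']$. Let $\mathcal K_L$ be the cone of nonnegative even functions in $C([-L,L])$ that are nonincreasing on $[0,L]$. We give it the maximum norm and extend its elements by zero.

For $u\in\mathcal K_L$ the derivative $u'$ is an odd measure of total variation $2\|u\|$. For $\xi>0$,
$$-(g*u)'(\xi)=\int_{(0,\infty)}\gamma(\xi,\xi')\,d(-u')(\xi'),\qquad \gamma(\xi,\xi')=g(\xi-\xi')-g(\xi+\xi')>0. \tag{4.3}$$
Hence $g*u$ is nonnegative, even and nonincreasing in $|\xi|$. It lies in $H^1$, and $\|g*u\|_\infty+\|(g*u)'\|_4\le C\|u\|$ with $C$ independent of $L$. Define
$$\varphi=S(g*u),\qquad T_cu=\varphi^a|_{[-L,L]},$$
where $S$ is formed with $F=F_c$.

By Lemmas 3.1 and 3.2, $T_c$ maps $\mathcal K_L$ into itself, and the $C^{1,\alpha}$ norms of $\varphi$ are at most $C\|u\|$. Strong monotonicity shows that $(c,u)\mapsto\varphi$ is continuous into $X$. By interpolation it is also continuous into $C^1(\overline\Omega_d)$. Thus $(c,u)\mapsto T_cu$ is continuous and compact, and $E_{\max}$ depends continuously on $(c,u)$.

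**Lemma 4.2.** *There are $L_0,M>0$ such that $\|u\|<M$ whenever $c\in[c_0,c'']$, $L\ge L_0$, $\tau\ge0$, and $u\in\mathcal K_L$ satisfies $u=T_cu+\tau$.*

*Proof.* On $[c_0,c'']$ we have $\Gamma_c(\epsilon_\infty)<0$. By (2.7) we can fix $L_0$ such that
$$\mathfrak q_{A[\epsilon_\infty]}(\Phi_*\eta_{L_0})<0\qquad\text{for all }c\in[c_0,c'']. \tag{4.4}$$

Suppose there are solutions with $M_j=u_j(0)\to\infty$. Along a subsequence, $c_j\to c$, $L_j\to L\in[L_0,\infty]$ and $\tau_j/M_j\to\tau\in[0,1]$. Also $\varphi_j/M_j\to w\ge0$ locally in $C^1$ on each closed layer. Then $u_j/M_j$ converges boundedly and almost everywhere to $u=(w^a+\tau)\mathbf 1_{(-L,L)}$, and $w^a(0)+\tau=1$.

Since $F_{c_j}(M_jz)/M_j\to A[\epsilon_\infty]z$ locally uniformly, the limit satisfies
$$\mathfrak a_{A[\epsilon_\infty]}(w,v)=\int(g*u)v^a.$$
The source is positive everywhere, so $w$ does not vanish identically on $|\xi|<L_0$. Moreover $u\ge w^a$ there. Lemma 3.4, with $\Sigma=(-L_0,L_0)$ and the kernel $g(\xi-\xi')$, now contradicts (4.4). ∎

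Next fix $c'\in(c_0,c'')$.

**Lemma 4.3.** *There is $r\in(0,M)$ such that, for every $L\ge L_0$, the set*
$$\mathcal S_L=\{(c,u)\in[c',c'']\times\mathcal K_L:\ u=T_cu,\ r<\|u\|<M\}$$
*has a connected subset which meets both $\{c=c'\}$ and $\{c=c''\}$.*

*Proof.* By comparison, $T_cu\le\Phi_s(a)$ with $s=\lambda\ell_0\|u\|$. Linearizing (3.3) gives
$$\Phi_s(a)=\frac{s\,(1+o(1))}{\lambda\ell_0+\Gamma_c(\epsilon_d)}\qquad(s\to0),$$
uniformly on $[c',c'']$, where $\Gamma_c(\epsilon_d)>0$. So there is a small $r$, independent of $c$ and $L$, such that $\|T_cu\|<\|u\|$ for $\|u\|=r$.

We use two standard properties of the fixed point index of a compact map $T$ on a ball of a cone [1, Lemma 12.1]. The index is $1$ if $u\ne\tau Tu$ on the sphere for all $\tau\in[0,1]$. It is $0$ if $u\ne Tu+\tau u_0$ on the sphere for all $\tau\ge0$, with some fixed nonzero $u_0$ in the cone.

With $u_0=1$ and Lemma 4.2, the index of $T_c$ on $\{r<\|u\|<M\}$ is therefore $-1$. There are no fixed points on the boundary of this set for any $c\in[c',c'']$. The Leray–Schauder continuation theorem [16] states that a nonzero index and the absence of boundary fixed points yield a connected set of fixed points joining the two ends of the parameter interval. ∎

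### 4.3 Passage to the Whole Line

The main point is to exclude that the profiles develop long plateaus as $L\to\infty$.

**Lemma 4.4.** *We have $u(\xi)\to0$ as $|\xi|\to\infty$, uniformly in $L\ge L_0$ and $(c,u)\in\mathcal S_L$.*

*Proof.* Otherwise there are $(c_j,u_j)\in\mathcal S_{L_j}$ and $\Xi_j\to\infty$ with $u_j(\Xi_j)\ge\delta>0$. In particular $\Xi_j\le L_j$.

Divide $(\Xi_j/2,\Xi_j)$ into $\lfloor\sqrt{\Xi_j}\rfloor$ equal intervals. Since $u_j$ is monotone there, its oscillation on one of them is at most $M/\lfloor\sqrt{\Xi_j}\rfloor$. Let $\xi_j$ be the center of that interval. Along a subsequence, $c_j\to c$, and $u_j(\xi_j+\cdot)$ converges locally uniformly to a constant $u_\infty\ge\delta$.

By Lemmas 3.1 and 3.2, $\varphi_j(\cdot,\xi_j+\cdot)$ then converges locally in $C^1$ on each closed layer to $\Phi=\Phi_s$, where $s=\lambda\ell_0u_\infty$. We have $\Phi(a)=u_\infty$. Hence (3.3) reads $\rho F_{c,1}(\Phi',0)=b_0\Phi(a)$, and
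$$\int_I\rho\,F_{c,1}(\Phi',0)\,\Phi'\,dx=b_0\Phi(a)^2.$$
Let $A_\infty=F_c'(\Phi',0)$. Since $\Phi'>0$ on $I$, inequality (4.2) gives
$$\int_I\rho\,(A_\infty)_{11}\Phi'^2\,dx<b_0\Phi(a)^2.$$
By (2.7) we can fix $N$ with
$$\mathfrak q_{A_\infty}(\Phi\eta_N)<0. \tag{4.5}$$

On the other hand, $w_j=-\partial_\xi\varphi_j$ is nonnegative for $\xi>0$. It solves (3.4) with the matrix $A_j=F_{c_j}'(\nabla\varphi_j)$ and the source (4.3). This source is positive for $\xi>0$, so $w_j$ does not vanish identically on $0<\xi<L_j$. The measure $-u_j'$ is nonnegative on $(0,\infty)$ and has density $w_j^a$ on $(0,L_j)$.

Lemma 3.4 therefore applies with $\Sigma=(0,L_j)$ and the kernel $\gamma$ of (4.3). For $v_j=\Phi(x)\eta_N(\xi-\xi_j)$ and large $j$ it gives
$$\mathfrak q_{A_j}(v_j)\ge-\iint g(\xi+\xi')\,v_j^a(\xi)v_j^a(\xi').$$
The right side tends to zero because $\xi_j\to\infty$. The left side tends to $\mathfrak q_{A_\infty}(\Phi\eta_N)$. This contradicts (4.5). ∎

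**Lemma 4.5.** *Let $L_j\to\infty$ and $(c_j,u_j)\in\mathcal S_{L_j}$. Along a subsequence, $c_j\to c$ and $\varphi_j\to\varphi$ in $C^1(\overline\Omega_d)$. The limit defines a unipolar solitary plasmon of speed $c$ with the properties stated at the end of Theorem 1.*

*Proof.* By Lemma 4.4, the sources $g*u_j$ tend to zero as $|\xi|\to\infty$, uniformly in $j$. By (3.2), (3.5) and interpolation, the same holds for $\varphi_j$ and $\nabla\varphi_j$ on $\overline\Omega_d$. Local convergence of a subsequence is therefore convergence in $C^1(\overline\Omega_d)$.

The limit is a tempered solution of (3.1) with $f=g*\varphi^a$ and $\varphi^a(0)\ge r$. It is nonnegative, even in $\xi$ and nonincreasing in $|\xi|$. Lemmas 3.3 and 2.2 complete the proof. ∎

Given $c\in(c_0,\min\{c_1,c_d\})$, choose $c'<c<c''$. By Lemma 4.3, each $\mathcal S_L$ contains a point with this speed, and Lemma 4.5 produces the wave. This proves (a).

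### 4.4 Waves with a Prescribed Peak Field

Assume the hypotheses of (b). We first extend $\epsilon$ to a law satisfying (A2). Continue it smoothly a little beyond $s_*=E_*^2$, and replace its derivative by
$$\vartheta\epsilon'-(1-\vartheta)\tau e^{-s},$$
where $0\le\vartheta\le1$ is smooth, equals $1$ on $[0,s_*]$, and vanishes beyond $s_*+\tau$. For small $\tau>0$ the new law satisfies (A2), because on $[s_*,\infty)$
$$\epsilon(s)\ge\epsilon(s_*)-O(\tau),\qquad 2s|\epsilon'(s)|\le2s_*|\epsilon'(s_*)|+O(\tau).$$

Choose $c''=\sqrt{\theta/\epsilon(E_*^2)}$. Since $\epsilon_\infty<\epsilon(E_*^2)<\epsilon_d$ and $\epsilon(E_*^2)>\theta\epsilon_d$, we have $c_0<c''<\min\{c_1,c_d\}$.

A fixed point of $T_c$ satisfies $0\le u\le\varphi^a$. Testing its equation with $\varphi$ gives $\mathfrak q_{A[\beta]}(\varphi)\le0$. By Lemma 4.1(i), every nonzero fixed point with $c=c''$ has $E_{\max}>E_*$.

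We claim that there are $c'\in(c_0,c'')$ and $L_1\ge L_0$ such that every fixed point with $c=c'$ and $L\ge L_1$ has $E_{\max}<E_*$. If not, there are fixed points with $c_j\downarrow c_0$, $L_j\to\infty$ and $E_{\max}\ge E_*$. Estimate (3.5) and Lemma 4.2 give $E_*/C\le u_j(0)<M$. A local limit is then a bounded, nonnegative, nonzero, tempered solution at the speed $c_0$. This contradicts Lemma 4.1(ii).

For each $L\ge L_1$, the continuous function $E_{\max}$ thus takes the value $E_*$ on the connected set of Lemma 4.3. Lemma 4.5 yields a solitary plasmon with $E_{\max}=E_*$ and $c\ge c'>c_0$. It involves only the original law on $[0,E_*^2]$. The upper bound on its speed follows from Lemma 4.1(i). This completes the proof of Theorem 1. ∎

## 5 Proof of Theorem 2

Let $c=c_0+h^2$. Near $z=0$ the map $F_c$ is well defined and analytic in $(c,z)$. Write $F_c(z)=A_0z+P_c(z)$. The expansion of $P_c$ starts at degree $n$, and we denote its part of degree $n$ at $c=c_0$ by $P^{(n)}$. Inverting $p=E_1-c^2d_1(E_1,0)$ gives
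$$P^{(n)}_1(p,0)=\chi_n(1-\theta)^{-n-1}p^n. \tag{5.1}$$

### 5.1 Resolvent Estimate

We solve (2.6) in the metal by the Fourier transform in $\xi$. The metal term and the convolution in (2.3) then combine into the boundary multiplier
$$b(k)=(k^2-\omega_p^2c^{-2})\,\ell(\sigma k^2+\omega_p^2).$$
Since $\ell$ is positive and decreasing, $b(k)\ge b(0)=-b_0$.

Put $\alpha_c=\epsilon_d/(1-c^2\epsilon_d)$. For $P\in H^1(I,\mathbb C^2)$ consider the problem
$$\mathfrak b_k(\phi,v):=\int_I\rho\big(\alpha_c\phi'\bar v'+\epsilon_\parallel k^2\phi\bar v\big)+b(k)\phi(a)\overline{v(a)}=-\int_I\rho\big(P_1\bar v'-ikP_2\bar v\big), \tag{5.2}$$
where $\phi,v\in H^1(I)$ vanish at $x_0$. For $h>0$ the form is positive definite, since $\Gamma_c(\epsilon_d)>0$. Define
$$\mathcal R_h(k)P=(\phi',ik\phi),\qquad \mathcal R_0(K)P=-\frac{\int_IP_1\,dx}{\mu_1+\mu_2K^2}\,(\rho^{-1},0).$$
We use the norms $\|P\|_k=\|P'\|_{L^2(I)}+(1+|k|)\|P\|_{L^2(I)}$.

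**Lemma 5.1.** *For small $h>0$ and all $K\in\mathbb R$,*
$$\|h^2\mathcal R_h(hK)P-\mathcal R_0(K)P\|_{hK}\le Ch\,\|P\|_{hK}.$$

*Proof.* Put $k=hK$. Equation (5.2) implies
$$\big(\rho(\alpha_c\phi'+P_1)\big)'=\rho(\epsilon_\parallel k^2\phi-ikP_2). \tag{5.3}$$

First let $|k|\le k_0$, with $k_0$ small. Write $\phi=\tau\Phi_*+v$ with $v\in H_0^1(I)$. Since $\rho\Phi_*'=1$, we have $\mathfrak b_k(\Phi_*,v)=O(k^2)\|v\|_{L^2}$. Moreover
$$\mathfrak b_k(\Phi_*,\Phi_*)=\Delta+O(h^4+k^4),\qquad \Delta=\mu_1h^2+\mu_2k^2.$$
Testing (5.2) with $v$ gives $\|v\|_{H^1}\le C(\|P\|_{L^2}+k^2|\tau|)$. Testing with $\Phi_*$ then gives
$$\tau\big(\Delta+O(h^4+k^4)\big)=-\int_IP_1+O(|k|)\|P\|_{L^2}.$$
Because $|k|/\Delta\le C/h$, it follows that
$$\Big|\tau+\Delta^{-1}\int_IP_1\Big|+|k\tau|\le Ch^{-1}\|P\|_{L^2},\qquad k^2|\tau|\le C\|P\|_{L^2}.$$
Equation (5.3) now yields $\|v\|_{H^2}\le C\|P\|_k$. Multiplying by $h^2$ proves the estimate in this range.

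For $|k|\ge k_0$ we have the two bounds
$$\mathfrak b_k(\phi,\phi)\ge\epsilon_\parallel k^2\int_I\rho|\phi|^2,\qquad \mathfrak b_k(\phi,\phi)\ge\frac{\alpha_c}2\int_I\rho|\phi'|^2-C\|\phi\|_{L^2}^2.$$
The second follows from the trace inequality. Together they give $\|\mathcal R_h(k)P\|_{L^2}\le C\|P\|_{L^2}$, and then (5.3) gives $\|\mathcal R_h(k)P\|_k\le C\|P\|_k$. In this range $\mathcal R_0(K)$ has norm $O(h^2)$, so both terms are $O(h^2)\|P\|_k$. ∎

### 5.2 Construction of the Wave

Let $\mathcal X_h$ be the space of real fields $G(x,Y)$ on $I\times\mathbb R$, with $G_1$ even and $G_2$ odd in $Y$, for which
$$\|G\|_{\mathcal X_h}^2=\int_{\mathbb R}(1+K^2)\,\|\hat G(\cdot,K)\|_{hK}^2\,dK<\infty.$$
Uniformly in $h\le1$, this norm is equivalent to
$$\|G\|_{H^1(\mathbb R,H^1(I))}+h\|\partial_YG\|_{H^1(\mathbb R,L^2(I))}.$$
The space $H^1(\mathbb R,H^1(I))$ is an algebra and acts by multiplication on $H^1(\mathbb R,L^2(I))$. So the norm of $\mathcal X_h$ is an algebra norm with a constant independent of $h$. It controls the supremum norm, and elements of $\mathcal X_h$ vanish at infinity. By (2.1), all operators below preserve the parities.

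With $\nabla\varphi=h^\kappa G(x,h\xi)$ in $\Omega_d$, problem (2.3) becomes
$$G=h^2\mathcal R_h(-ih\partial_Y)\big[h^{-2-\kappa}P_c(h^\kappa G)\big].$$
Since $n\kappa=\kappa+2$ and $\kappa\ge1$, Lemma 5.1 and the algebra property turn this into
$$G-\mathcal R_0P^{(n)}(G)=\mathcal N_h(G). \tag{5.4}$$
Here $\mathcal N_h$ and its derivative are $O(h)$ on bounded subsets of $\mathcal X_h$. By (5.1) and the equation for $U$, the left side of (5.4) vanishes at $G^0=(U/\rho,0)$.

We check that its derivative at $G^0$ has a uniformly bounded inverse. Given $W\in\mathcal X_h$, any solution of
$$G-\mathcal R_0DP^{(n)}(G^0)G=W$$
has the form $G=W+(V(Y)/\rho,0)$, where
$$\big(\mu_1-\mu_2\partial_Y^2+n\mu_3U^{n-1}\big)V=-\int_I\big(DP^{(n)}(G^0)W\big)_1\,dx.$$
The operator on the left is Fredholm of index zero from $H^3$ to $H^1$. Its kernel is spanned by the odd function $U'$, so it is invertible on even functions. Hence $\|V\|_{H^3}\le C\|W\|_{\mathcal X_h}$, which is the required bound.

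The contraction principle now gives a solution of (5.4) with $\|G-G^0\|_{\mathcal X_h}\le Ch$. As $G$ lies in the range of $\mathcal R_h$, the field $h^\kappa G(x,h\xi)$ is the gradient of a function $\varphi$ that vanishes at $x_0$, and $\varphi^a\in H^1(\mathbb R)$. Its extension to the metal by (2.6) is a nonzero solution of (2.3) in $X$.

It remains to prove regularity and decay. Multiply $P_c$ by a radial cutoff supported in a small fixed ball and equal to one near zero. The resulting map $F$ satisfies the hypotheses of Section 3, and $F(\nabla\varphi)=F_c(\nabla\varphi)$ for small $h$. The source $f=g*\varphi^a$ lies in $H^1$, and $f'\in L^4$ by Young's inequality. Lemmas 3.2, 3.3 and 2.2 show that $\varphi$ defines a solitary plasmon.

Finally, $E_2=\varphi_\xi$ and $E_1=\varphi_x/(1-c^2\epsilon_d)+O(|\nabla\varphi|^n)$. These identities give the stated asymptotics. ∎

## 6 Discussion

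We have constructed undamped surface plasmons that are localized in the direction of propagation and solve the quasilinear Maxwell equations exactly. In the cable they are localized in all three dimensions. The speed gap exists for all values of the plasma frequency and of the width of the dielectric, so these parameters need no tuning. For defocusing laws the waves extend far beyond the range of validity of an amplitude equation.

The model has two idealizations that our argument needs. The metal is lossless, and a second plasmon branch is excluded, by symmetry in the slot and by the perfectly conducting wire in the cable. In an asymmetric slot one expects that branch to resonate with the pulse and create small tails. As the slot widens, $\theta\to1$ and the speed gap closes, so our results do not apply to the single flat interface considered in [4].

We have not proved uniqueness or stability of the waves. Speeds $c\ge c_d$ and waves with sign-changing current at speeds $c\le c_0$ are also left open. A natural next question is whether a weak Drude damping makes a pulse drift slowly along the family constructed here.
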